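\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Static black holes with several gauge fields]{Uniqueness of static black holes with several gauge fields and dilatons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Einstein gravity coupled to $d$ dilatons $\phi$ and $n$ Maxwell fields with kinetic terms $e^{-2a_i\cdot\phi}F_i^2$. Known uniqueness theorems for its static black holes depend on hidden symmetries that exist only for exceptional coupling vectors $a_i$. We prove that if $|a_i|^2\le 1/3$ for all $i$, then every static asymptotically flat black hole with a connected non-degenerate horizon is spherically symmetric and is determined by its mass and charges. No symmetry of space and no smallness of the charges is assumed. The same holds whenever $a_i\cdot a_j\ge -1$ for all $i,j$, provided the electric potentials obey an explicit bound. The hidden symmetries are replaced by convexity properties of the energy of a radial Liouville system, which give two opposite sharp bounds for the surface gravity.
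\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a Riemannian manifold diffeomorphic to $\mathbb R^3$ minus an open ball, let $S=\partial M$, and let $a_1,\dots,a_n\in\mathbb R^d$. We study the following system for $g$, a function $V$ that is positive in the interior, a map $\phi:M\to\mathbb R^d$ and functions $v_1,\dots,v_n$:
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\Ric=V^{-1}\nabla^2V+2\,d\phi\cdot d\phi+\sum_i\big(|E_i|^2g-2E_i\otimes E_i\big),\\[1mm]
\Delta V=V\sum_i|E_i|^2,\qquad \Div(V\nabla\phi)=V\sum_ia_i|E_i|^2,\qquad \Div J_i=0,
\end{array}\right.
\end{equation}
where
$$E_i=V^{-1}e^{-a_i\cdot\phi}\nabla v_i,\qquad J_i=e^{-a_i\cdot\phi}E_i .$$
These are the field equations of the Lagrangian $R-2|\nabla\phi|^2-\sum_ie^{-2a_i\cdot\phi}F_i^2$ for the static metric $-V^2dt^2+g$ and the fields $F_i=dv_i\wedge dt$. When $d=0$ and $n=1$, \eqref{sys} is the static Einstein--Maxwell system. Systems with several fields and dilatons come from dimensional reduction and from string theory.

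We call a solution a \emph{static black hole} if it satisfies two standard conditions.
\begin{itemize}
\item[(B1)] On $S$ we have $V=v_i=0$, and $\kappa=|\nabla V|$ is a positive constant. The fields $g,\phi,v_i$ extend smoothly to the double $N$ of $M$ as even fields, and $V$ extends smoothly as an odd one.
\item[(B2)] In Euclidean coordinates at infinity, with radius $\rho$,
\begin{gather*}
g=\Big(1+\frac{2m}{\rho}\Big)\delta+O_2(\rho^{-2}),\qquad V=1-\frac m\rho+O_2(\rho^{-2}),\\
\phi=O_2(\rho^{-1}),\qquad v_i=\Phi_i+O_2(\rho^{-1}).
\end{gather*}
\end{itemize}
Thus $S$ is the bifurcation surface of a connected non-degenerate horizon with surface gravity $\kappa$. The constants $m$ and $\Phi_i$ are the mass and the electric potentials. The area radius $r$ and the charges $Q_i$ are given by
$$4\pi r^2=|S|,\qquad 4\pi Q_i=\int_SJ_i\cdot\nu ,$$
with $\nu$ pointing into $M$.

The uniqueness problem asks whether a static black hole must be spherically symmetric. Israel \cite{Is1,Is2} proved this for vacuum and for Einstein--Maxwell theory. Bunting and Masood-ul-Alam \cite{BMa} and Ruback \cite{Ru} later allowed disconnected horizons. With a dilaton, Masood-ul-Alam \cite{Ma} and Mars and Simon \cite{MS} treated one electric or one magnetic field, and \cite{MS} also covers a dyonic field at the string coupling $|a_1|=1$; see \cite{GIS} for higher dimensions. Breitenlohner, Maison and Gibbons \cite{BMG} considered theories that reduce to harmonic maps into symmetric spaces. We refer to \cite{CCH} for a survey, and to \cite{HKWX,HLLZ} for recent progress on rotating black holes.

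All these static results use that the reduced equations are governed by a symmetric space. This fails for general couplings as soon as $n\ge2$. Even the spherically symmetric solutions are then known in closed form only in special cases \cite{LWWZ}. Mars and Simon \cite{MS} raised the uniqueness problem for general harmonic map models and obtained partial results. We know of no uniqueness theorem for $n\ge 2$ and $d\ge1$ that covers an open set of couplings without assuming some symmetry of space. The purpose of this article is to prove one.

Set
$$\alpha_i=(1,a_i)\in\mathbb R^{1+d},\qquad a_{ij}=\alpha_i\cdot\alpha_j,\qquad A=(a_{ij}),\qquad a=\max_i|a_i| .$$
We use two assumptions:
\begin{align*}
&(H1):\quad a_{ij}\ge0\quad\text{for all } i,j.\\
&(H2):\quad a^2\le 1/3 .
\end{align*}
Clearly $(H2)$ implies $(H1)$. For two fields, the sign of $a_{12}$ decides whether distant extremal black holes attract or repel \cite{LWZ,CCPS,Zh}. The value $a^2=1/3$ is the coupling obtained by reducing five-dimensional Einstein--Maxwell theory on a circle.

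Our main result is the following.

\begin{thm}\label{main1}
Suppose $(H2)$ holds. Then every static black hole is spherically symmetric. Two static black holes with the same mass and the same charges are related by an isometry that preserves $V$, $\phi$ and the $v_i$.
\end{thm}

The numbers $n$ and $d$ are arbitrary, and the black hole may be arbitrarily close to extremality. Since $M$ is simply connected, a static magnetic field also has a potential, and it enters \eqref{sys} as an electric field with coupling $-a_i$. So Theorem \ref{main1} covers magnetic and dyonic fields as well.

The second result allows large couplings, at the price of a bound on the potentials.

\begin{thm}\label{main2}
Suppose $(H1)$ holds. Then the conclusions of Theorem \ref{main1} hold for the static black holes with $(1+a^2)|\Phi|^2\le 1/25$.
\end{thm}

Both theorems follow from two estimates for $\kappa r$. To state them, let $B\subset\mathbb R^2$ be the unit disk, and for $p\in[0,\infty)^n$ let
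\begin{equation}\label{defw}
w(p)=\frac1{4\pi}\min_{\eta\in H^1_0(B,\mathbb R^{1+d})}\int_B\Big(|\nabla\eta|^2+\sum_ip_ie^{2\alpha_i\cdot\eta}\Big).
\end{equation}
The Euler--Lagrange equation is a Liouville system with matrix $A$ for the functions $\alpha_i\cdot\eta$. Writing $Z^2=(Z_1^2,\dots,Z_n^2)$, we set
\begin{equation}\label{defb}
b=b(\Phi)=\inf_{Z\in\mathbb R^n}\big\{w(Z^2)-Z\cdot\Phi\big\}.
\end{equation}
In Einstein--Maxwell theory $e^b=1-|\Phi|^2$.

\begin{thm}\label{lower}
Suppose $(H1)$ holds. For every static black hole, $b$ is finite and $2\kappa r\ge e^{b}$.
\end{thm}

\begin{thm}\label{upper}
Under the assumptions of Theorem \ref{main1} or of Theorem \ref{main2}, we have $2\kappa r\le e^{b}$. If equality holds, then the black hole is spherically symmetric.
\end{thm}

\begin{rem}
We do not claim that the constants $1/3$ and $1/25$ are optimal. Two cases remain open: disconnected horizons, and large potentials when $(H1)$ holds but $(H2)$ does not.
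\end{rem}

We now describe the method. In Einstein--Maxwell theory a maximum principle shows that $v$ is a function of $V$. In our setting the radial solutions form a continuum with no explicit formula, and we have no such principle. Instead we select the radial solution with the same potentials $\Phi$ and compare with it through $w$. The function $w$ solves a Hamilton--Jacobi equation, and it is known in physics as a fake superpotential \cite{ADOT}. The main new point is that $(H1)$ forces a lower bound on the Hessian of $w$ (Proposition \ref{ode}). This bound is used twice. It yields a conformal change that removes the charges and reduces Theorem \ref{lower} to the Riemannian Penrose inequality \cite{Br,HI}. It also yields a superharmonic function, which defines a second conformal change and reduces Theorem \ref{upper} to the capacity inequality of Bray and Miao \cite{BMi}.

Playing the Penrose inequality against its reverse is an idea from the vacuum case; see \cite{Is1,AM}. For Einstein--Maxwell fields, the inequality behind Theorem \ref{lower} goes back to Jang \cite{Ja}; see also \cite{KWY}. Our second conformal change is a substitute for a Harrison transformation, which does not exist here. The idea of combining a Harrison transformation with a capacity inequality is taken from Huang, Li, Li and Zhu \cite{HLLZ}, who use it for stationary vacuum spacetimes.

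Section two contains the estimates for $w$ and the choice of the radial solution. Theorem \ref{lower} is proved in section three. In section four we prove Theorem \ref{upper} and deduce Theorems \ref{main1} and \ref{main2}.

\section{Estimates for the radial model}
From now on $(H1)$ is assumed. The functional in \eqref{defw} is strictly convex. Its minimizer is therefore unique and radial, and it is a smooth solution of $\Delta\eta=\sum_i\alpha_ip_ie^{2\alpha_i\cdot\eta}$. The linearized operator is coercive, so by the implicit function theorem $w$ is smooth on $[0,\infty)^n$, up to the boundary. Moreover
$$\frac{\partial w}{\partial p_i}=\frac1{4\pi}\int_Be^{2\alpha_i\cdot\eta}>0,\qquad w=\frac14\sum_ip_i+O(|p|^2)\quad\text{as }p\to0 .$$
With $\partial_i=2p_i\,\partial/\partial p_i$, $\one=(1,\dots,1)$ and $e_0=(1,0)\in\mathbb R^{1+d}$, we define
\begin{gather*}
s_i=\partial_iw,\qquad \sigma=\sum_is_i,\qquad y=\one+As,\qquad \theta=\sigma-w,\\
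H=(\partial_i\partial_jw),\qquad h=H\one,\qquad \Lambda=\diag(p_i/y_i),\qquad \mu=\one^TH\one-\sigma,\\
X=e_0+\sum_i(s_i-h_i)\alpha_i=(1-\mu,\,X').
\end{gather*}
By $(H1)$ we have $y_i\ge1$. The radial derivative of $\eta$ on $\partial B$ is $\sum_is_i\alpha_i$, so the Pohozaev identity reads
\begin{equation}\label{HJ}
2\sigma+s^TAs=\sum_ip_i,\qquad\text{that is,}\qquad \Big|e_0+\sum_is_i\alpha_i\Big|^2=1+\sum_ip_i .
\end{equation}
In particular
\begin{equation}\label{sigma}
2\sigma+\sigma^2\le\sum_ip_i\le2\sigma+(1+a^2)\sigma^2 .
\end{equation}
Applying $\partial_i$ to \eqref{HJ} gives
\begin{equation}\label{Hy}
Hy=p .
\end{equation}

\begin{prop}\label{ode}
The following hold for all $p\in(0,\infty)^n$.
\begin{itemize}
\item[(1)] $H\ge\Lambda$.
\item[(2)] If $\xi\in\mathbb R^{1+d}$ and $z_i=\alpha_i\cdot\xi$, then $\sum_i(Hz)_i^2/p_i+(X\cdot\xi)^2\le|\xi|^2$.
\item[(3)] $0<\mu\le\sigma/(1+\sigma)$.
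\item[(4)] $|X'|\le a\mu$.
\item[(5)] $\theta>0$, and $\theta\to\infty$ as $|p|\to\infty$.
\end{itemize}
\end{prop}

\noindent{\bf Proof of Proposition \ref{ode}:} We follow the flow $\dot p_i=2y_ip_i$ through the given point. It exists for all $t\le0$, and each $p_i$ is comparable to $e^{2t}$. As $t\to-\infty$,
$$s=\tfrac12p+O(e^{4t}),\qquad H=\diag(p)+O(e^{4t}),\qquad X\to e_0 .$$
Along the flow $d/dt=\sum_iy_i\partial_i$. From \eqref{Hy} and its derivatives we get
\begin{equation}\label{ricc}
\dot s=p,\qquad \dot y=Ap,\qquad \dot H=2\diag(p)-HAH .
\end{equation}

(1) Put $P=H-\Lambda$ and $\bar H=\frac12(H+\Lambda)$. By \eqref{ricc},
$$\dot P+PA\bar H+\bar HAP=\diag\big(p_i(Ap)_i/y_i^2\big)-\Lambda A\Lambda .$$
Hence, if $\dot z=A\bar Hz$,
$$\frac d{dt}\,z^TPz=\frac12\sum_{i,j}a_{ij}p_ip_j\Big(\frac{z_i}{y_i}-\frac{z_j}{y_j}\Big)^2\ge0 .$$
As $t\to-\infty$, $z$ stays bounded and $P\to0$. Since $z(0)$ is arbitrary, $P\ge0$.

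(2) Let $D=\sum_{i,j}H_{ij}\,\alpha_i\otimes\alpha_j$. Since $\alpha_i\cdot X=y_i-(Ah)_i$, equations \eqref{Hy} and \eqref{ricc} give
\begin{equation}\label{Xflow}
\dot X=-DX .
\end{equation}
Transport $\xi$ by $\dot\xi=D\xi$. Then $X\cdot\xi$ is constant, $\dot z=AHz$, and $\frac d{dt}(Hz)_i=2p_iz_i$. Therefore
$$\frac d{dt}\Big(|\xi|^2-\sum_i\frac{(Hz)_i^2}{p_i}\Big)=2z^T(H\Lambda^{-1}H-H)z=2z^T(P+P\Lambda^{-1}P)z\ge0 .$$
As $t\to-\infty$, $\xi$ has a limit $\xi_\infty$. The expression in the first bracket tends to $|\xi_\infty|^2$, which is at least $(e_0\cdot\xi_\infty)^2=(X\cdot\xi)^2$.

(3) In this step and the next, $z_i=\alpha_i\cdot X$. By \eqref{Xflow},
\begin{equation}\label{muflow}
\dot\mu=\one^THz,\qquad \frac d{dt}|X|^2=-2z^THz .
\end{equation}
On the other hand, \eqref{ricc} gives $\dot\mu=\sum_ip_i-h^TAh$. Expanding $|X|^2$ with \eqref{HJ} and $y\cdot h=\sum_ip_i$, we see that this equals $1-|X|^2$. By (1) and \eqref{muflow}, $|X|<1$. Hence $\dot\mu>0$ and $\mu>0$.

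Next let $F=(1-\mu)(1+\sigma)-1$. As long as $\mu\le1$, the bounds $|X|^2\ge(1-\mu)^2$ and \eqref{sigma} give
$$\dot F=(|X|^2-1)(1+\sigma)+(1-\mu)\sum_ip_i\ge(2+\sigma-\mu)F .$$
We have $F=\sigma-\mu-\sigma\mu=O(e^{4t})$, and the integrating factor is $O(e^{-2t})$. So $F\ge0$ as long as $\mu\le1$. But $F\ge0$ means $\mu\le\sigma/(1+\sigma)<1$, so it holds for all $t$.

(4) Let $\beta=|X'|$. By the Cauchy--Schwarz inequality and \eqref{muflow}, $z^THz\ge\dot\mu^2/(\sigma+\mu)$. We also have
$$\dot\mu=h\cdot z=(1-\mu)(\sigma+\mu)+\Big(\sum_is_ia_i-X'\Big)\cdot X' .$$
Using $\beta^2=|X|^2-(1-\mu)^2$ we obtain
$$\beta\dot\beta=-z^THz+(1-\mu)\dot\mu\le\dot\mu\,\frac{(a\sigma+\beta)\beta}{\sigma+\mu}.$$
Wherever $\beta>a\mu$, this and $\mu\le\sigma$ give
$$\frac d{dt}(\beta-a\mu)\le\frac{\dot\mu}{\sigma+\mu}(\beta-a\mu)\le\frac{\dot\mu}{2\mu}(\beta-a\mu).$$
Thus $(\beta-a\mu)_+/\sqrt\mu$ is non-increasing. It tends to $0$ as $t\to-\infty$, because $\beta=O(e^{2t})$ and $\mu$ is comparable to $e^{2t}$. Hence it vanishes.

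(5) By \eqref{HJ}, $\dot\theta=\sum_ip_i-s\cdot y=\sigma$. By \eqref{sigma}, $\dot\sigma\le\sigma(2+(1+a^2)\sigma)$. Therefore
$$(1+a^2)\,\theta\ge\log\big(1+\tfrac12(1+a^2)\sigma\big).$$
Finally $\sigma\to\infty$ as $|p|\to\infty$, again by \eqref{sigma}. $\Box$

\medskip

Now let a static black hole be given. If $\Phi_i=0$, the maximum principle gives $v_i\equiv0$, and we discard this field. This does not change $b$, because $w$ is increasing in $p_i$. If no field is left, then $\Div(V\nabla\phi)=0$ forces $\phi=0$. The solution is then Schwarzschild by \cite{Is1,BMa}, and $2\kappa r=1=e^b$. So, after changing the signs of some $v_i$, we may assume
$$n\ge1,\qquad \Phi_i>0\quad\text{for all } i .$$

By (B1), $v_i/V^2$ is smooth on $N$. Hence $J_i$ is a smooth divergence-free field on $N$, and it lies in $L^2\cap L^\infty$. The field $\nabla V-\sum_iv_iJ_i$ is also divergence-free. Comparing its fluxes through $S$ and at infinity gives Smarr's formula
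\begin{equation}\label{smarr}
m=\kappa r^2+\Phi\cdot Q .
\end{equation}

In the interior of $M$ set
$$U=\log V,\qquad x=(U,\phi),\qquad u_i=\alpha_i\cdot x,\qquad \hat g=V^2g,\qquad \Psi=(x,v).$$
Since $\hat\Delta f=V^{-3}\Div(V\nabla f)$, the system \eqref{sys} implies
\begin{equation}\label{hat}
\begin{gathered}
\hat\Delta x=\sum_i\alpha_ie^{-2u_i}|dv_i|_{\hat g}^2,\qquad \hat\Delta v_i=2\,\hat g(du_i,dv_i),\\
R(\hat g)=2|dx|_{\hat g}^2-2\sum_ie^{-2u_i}|dv_i|_{\hat g}^2 .
\end{gathered}
\end{equation}
We write a tangent vector at a point $(x,v)$ of the target as $(\xi,\omega)$, meaning $\delta x=\xi$ and $\delta v_i=e^{u_i}\omega_i$. We always put $z_i=\alpha_i\cdot\xi$. For a function $f(x,v)$ we define the quadratic forms
$$G=|\xi|^2-|\omega|^2,\qquad \Hess f=D^2f+\sum_i(\alpha_i\cdot\nabla_xf)\,\omega_i^2+2\sum_i\frac{\partial f}{\partial v_i}e^{u_i}z_i\omega_i ,$$
where $D^2f$ is the coordinate Hessian. Then \eqref{hat} says that
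\begin{equation}\label{chain}
R(\hat g)=2\operatorname{tr}_{\hat g}\Psi^*G,\qquad \hat\Delta f(\Psi)=\operatorname{tr}_{\hat g}\Psi^*\Hess f .
\end{equation}

For $Z\in\mathbb R^n$ let
$$T_Z(x,v)=Z\cdot v-U-w(p),\qquad\text{where } q_i=Z_ie^{u_i},\quad p_i=q_i^2 .$$
A direct computation gives
\begin{equation}\label{concave}
dT_Z=q\cdot\omega-e_0\cdot\xi-s\cdot z,\qquad \Hess T_Z=-\mathcal H,
\end{equation}
where
\begin{equation}\label{calH}
\mathcal H=z^T(H-\Lambda)z+\sum_iy_i\Big(\omega_i-\frac{q_iz_i}{y_i}\Big)^2 .
\end{equation}
By Proposition \ref{ode}(1), and by continuity if some $Z_i$ vanish, $\mathcal H\ge0$. So $T_Z(\Psi)$ is $\hat g$-superharmonic for every $Z$. This allows us to select the radial model.

\begin{lem}\label{model}
The infimum in \eqref{defb} is attained at some $\bar Q\in(0,\infty)^n$. At $p=\bar Q^2$ we have
\begin{equation}\label{barQ}
s_i=\bar Q_i\Phi_i,\qquad \theta=-b .
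\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{model}:} Let $f(Z)=w(Z^2)-Z\cdot\Phi$ and $\tau=-U+K(V^2-1)$. Then
$$V^2\hat\Delta\tau=4K|\nabla V|^2+(2KV^2-1)\sum_i|E_i|^2 .$$
This is non-negative for large $K$, because the $E_i$ are bounded, $|\nabla V|\ge\kappa/2$ near $S$, and $V$ is bounded below away from $S$.

For $0<\epsilon<1$, the function $T_Z(\Psi)+f(Z)-(1-\epsilon)\tau$ is superharmonic. It tends to $0$ at infinity and to $+\infty$ at $S$, so it is non-negative. Letting $\epsilon\to0$ and then approaching $S$, we find $f(Z)\ge-K$ for all $Z$. Consequently
$$Z\cdot\nabla f(Z)=f(Z)+\theta(Z^2)\ge\theta(Z^2)-K,$$
which is positive for large $|Z|$ by Proposition \ref{ode}(5). So $f$ attains its infimum at some $\bar Q$. There $\Phi_i=2\bar Q_i\,\partial w/\partial p_i$, which gives $\bar Q_i>0$ and \eqref{barQ}. $\Box$

\section{Lower bound for the surface gravity}
In this section we prove Theorem \ref{lower}. We use the Riemannian Penrose inequality in the form given by Bray \cite[Theorem 1]{Br}. It states that an asymptotically flat $3$-manifold with non-negative scalar curvature, bounded by an outer-minimizing minimal surface of total area $\mathcal A$, has mass at least $\sqrt{\mathcal A/16\pi}$. The boundary may be disconnected.

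We begin with a known property of static horizons and include its short proof.

\begin{lem}\label{areamin}
Every closed surface in $N$ that separates the two ends has area at least $|S|$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{areamin}:} By \eqref{sys}, the tensor
$$\mathcal S=V\Ric-\nabla^2V+(\Delta V)g=2V\Big(d\phi\cdot d\phi+\sum_i\big(|E_i|^2g-E_i\otimes E_i\big)\Big)$$
is non-negative on $M$. If a surface moves with normal speed $V$, then its mean curvature $\mathcal M$ satisfies
\begin{equation}\label{brendle}
\partial_t(\mathcal M/V)=-|\mathrm{II}|^2-V^{-1}\mathcal S(\nu,\nu)\le0 ,
\end{equation}
as in \cite{Bre}. The moving surfaces are parallel in the metric $V^{-2}g$, which is complete on the interior of $M$.

Let $S_\rho$ be a large coordinate sphere; it is strictly mean convex. Minimize area among the surfaces in $M$ that separate $S$ from $S_\rho$. Since $S$ is totally geodesic, the minimizer $\Sigma$ is a smooth minimal surface that either contains $S$ or misses it.

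Suppose it misses $S$. Take a shortest $V^{-2}g$-geodesic from $\Sigma$ to $S_\rho$. At its midpoint, the surfaces parallel to $\Sigma$ and to $S_\rho$ are smooth, and they bound regions with disjoint interiors. So their mean curvatures, each taken in its direction of motion, have a non-negative sum. But by \eqref{brendle} the first is non-positive and the second is negative. This contradiction proves the lemma for surfaces in $M$, and by symmetry for surfaces in the other half $M_-$ of $N$.

In general let $\Omega$ be the side of the surface that contains the end of $M_-$. Then
$$|\partial\Omega|+|S|\ge|\partial(\Omega\cup M_-)|+|\partial(\Omega\cap M_-)|\ge2|S| . \qquad\Box$$

\medskip

Next we construct the coefficients of an auxiliary equation. For $\tilde x=(\tilde U,\phi)\in\mathbb R^{1+d}$ put $p_i=\bar Q_i^2e^{2\alpha_i\cdot\tilde x}$ and $\chi=\theta(p)+b$. Then
\begin{equation}\label{dchi}
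d\chi=(e_0-X)\cdot d\tilde x=\mu\,d\tilde U-X'\cdot d\phi .
\end{equation}
By Proposition \ref{ode}(3) and (5), for each $\phi$ the map $\tilde U\mapsto\chi$ is a diffeomorphism from $\mathbb R$ onto $(b,\infty)$. We may therefore regard
$$L=e^{\tilde U},\qquad C_i=s_i/\bar Q_i$$
as functions of $(\chi,\phi)$, and we extend them by zero for $\chi\le b$. By \eqref{barQ} we have $b<0$, $L(0,0)=1$ and $C_i(0,0)=\Phi_i$.

Since $\theta=\frac14\sum_ip_i+O(|p|^2)$, the functions $L/\sqrt{\chi-b}$ and $C_i/(\chi-b)$ are smooth on $\{\chi\ge b\}$. In particular $L$ and $C_i$ are locally absolutely continuous in $\chi$.

Let $\mathcal B\subset\mathbb R^d$ be a closed ball centered at $0$ that contains $\phi(N)$. By \eqref{sigma}, $s_i^2\le\sum_jp_j$. By \eqref{dchi} and Proposition \ref{ode}(4), $|\partial_\phi\log L|\le a$ for $\chi>b$. So there is a constant $K$ such that
\begin{equation}\label{LC}
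|C(\chi,\phi)|\le KL(\chi,\phi),\qquad L(\chi,\phi)\le KL(\chi,\phi')\qquad\text{for }\phi,\phi'\in\mathcal B .
\end{equation}

\begin{lem}\label{calib}
For $\chi\ne b$, for all $j\in\mathbb R^n$ and on all tangent vectors of the $(\chi,\phi)$-space,
\begin{equation}\label{cone}
L\Big(|d\phi|^2+\sum_ie^{2a_i\cdot\phi}j_i^2-d\chi^2\Big)+2\,dL\,d\chi-2\sum_ij_i\,dC_i\ge0 .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{calib}:} We may assume $\chi>b$. Let $\xi=d\tilde x$ and $\pi_i=(Hz)_i/\sqrt{p_i}$. Then $dC_i=Le^{a_i\cdot\phi}\pi_i$, and $d\tilde U-d\chi=X\cdot\xi$ by \eqref{dchi}. So the left side of \eqref{cone} equals
$$L\Big(|\xi|^2-(X\cdot\xi)^2-|\pi|^2+\sum_i(e^{a_i\cdot\phi}j_i-\pi_i)^2\Big).$$
This is non-negative by Proposition \ref{ode}(2). $\Box$

\medskip

Inequality \eqref{cone} is linear in $(L,C)$, and its coefficients do not depend on $\chi$. It is also satisfied by the pair $(e^\chi,0)$. Let $\varrho_\epsilon\ge0$ be a mollifier in $\chi$ supported in $(-\epsilon,\epsilon)$, and set
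$$L^\epsilon=\varrho_\epsilon*L+\epsilon e^\chi,\qquad C^\epsilon=\varrho_\epsilon*C .$$
These functions are smooth and satisfy \eqref{LC} and \eqref{cone}. Moreover $L^\epsilon>0$, and $C^\epsilon=0$ for $\chi\le b-\epsilon$.

Let $N_0$ be $N$ with the exterior of a large coordinate sphere $S_-$ in the end of $M_-$ removed. Let $\nu$ be the normal of $S_-$ pointing into $N_0$.

\begin{prop}\label{aux}
There is a smooth function $\chi\ge b-\epsilon$ on $N_0$ such that the vector field
$$Y=L^\epsilon(\chi,\phi)\nabla\chi-\sum_iC_i^\epsilon(\chi,\phi)J_i$$
satisfies $\Div Y=0$ in $N_0$ and $Y\cdot\nu=0$ on $S_-$. At infinity
\begin{equation}\label{chiexp}
\chi=-\frac{C^\epsilon(0,0)\cdot Q}{L^\epsilon(0,0)}\,\frac1\rho+O_2(\rho^{-3/2}),\qquad \Delta\chi=O(\rho^{-7/2}).
\end{equation}
\end{prop}

\noindent{\bf Proof of Proposition \ref{aux}:} Let $\mathcal D$ be the completion, in the norm $\|\nabla\cdot\|_{L^2}$, of the smooth functions with compact support in $N_0$. These need not vanish on $S_-$. The space $\mathcal D$ embeds in $L^6$. We look for $\chi\in\mathcal D$ with
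\begin{equation}\label{weak}
\int_{N_0}Y\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in\mathcal D .
\end{equation}

First replace the argument $\chi$ of $L^\epsilon$ and $C^\epsilon$ by its truncation to $[-k,k]$, where $k>|b|+\epsilon$. The coefficients are then bounded, and $L^\epsilon$ is bounded below. If we freeze $\chi$ in the coefficients, the Lax--Milgram theorem gives a solution in a fixed ball of $\mathcal D$, because $J_i\in L^2$. The solution map is continuous and compact on $L^2_{loc}$. By the Schauder--Tychonoff theorem it has a fixed point $\chi$.

Testing with $\min(\chi-b+\epsilon,0)$ shows that $\chi\ge b-\epsilon$. For $t\ge0$ we test with
$$\varphi=\int_t^{\max(\chi,t)}\frac{dt'}{L^\epsilon(\min(t',k),0)} .$$
By \eqref{LC} this gives
$$\int_{\{\chi>t\}}|\nabla\chi|^2\le K_1\int_{\{\chi>t\}}\sum_i|J_i|^2 ,$$
with $K_1$ independent of $k$. Taking $t=0$ bounds the volume of $\{\chi>1\}$. For $t'>t\ge1$, the Sobolev inequality gives
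$$(t'-t)^6\,|\{\chi>t'\}|\le K_2\,|\{\chi>t\}|^3 .$$
Stampacchia's iteration \cite{St} now bounds $\chi$ from above, independently of $k$. So for large $k$ the truncation is inactive. By the De Giorgi and Schauder estimates, $\chi$ is smooth up to $S_-$.

Since $\chi\in L^6$, the same local estimates on balls of radius $\rho/2$ give $\chi=O_2(\rho^{-1/2})$. The equation can be written as
\begin{equation}\label{nondiv}
L^\epsilon\Delta\chi=\sum_iJ_i\cdot\nabla C_i^\epsilon-\nabla L^\epsilon\cdot\nabla\chi ,
\end{equation}
so $|\Delta\chi|\le K_3(|\nabla\chi|^2+\rho^{-4})$. Hence $\Delta\chi=O(\rho^{-3})$, and then $\chi=O_2(\rho^{-3/4})$. It follows that $\Delta\chi=O(\rho^{-7/2})$ and $\chi=\chi_1/\rho+O_2(\rho^{-3/2})$ for some constant $\chi_1$. Finally, $Y$ has zero flux through large spheres, which determines $\chi_1$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{lower}:} Finiteness of $b$ is part of Lemma \ref{model}. Let $\bar g=e^{2\chi}g$ on $N_0$. By \eqref{sys},
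$$R(g)=2|\nabla\phi|^2+2\sum_ie^{2a_i\cdot\phi}|J_i|^2 .$$
Since $e^{2\chi}R(\bar g)=R(g)-4\Delta\chi-2|\nabla\chi|^2$, equation \eqref{nondiv} gives
\begin{align*}
\tfrac12L^\epsilon e^{2\chi}R(\bar g)&=L^\epsilon\Big(|\nabla\phi|^2+\sum_ie^{2a_i\cdot\phi}|J_i|^2-|\nabla\chi|^2\Big)\\
&\quad+2\nabla L^\epsilon\cdot\nabla\chi-2\sum_iJ_i\cdot\nabla C_i^\epsilon .
\end{align*}
Summing \eqref{cone} over an orthonormal frame shows that $R(\bar g)\ge0$.

Let $\rho_0$ be the radius of $S_-$. Its $g$-mean curvature with respect to $\nu$ is $-2/\rho_0+O(\rho_0^{-2})$. The boundary condition and \eqref{LC} give $\partial_\nu\chi=O(\rho_0^{-2})$, with a constant independent of $\rho_0$. So for large $\rho_0$ the $\bar g$-mean curvature of $S_-$ is negative.

Hence a surface of least $\bar g$-area among those separating $S_-$ from infinity is a smooth outer-minimizing minimal surface. By Lemma \ref{areamin} and $\chi\ge b-\epsilon$, its area is at least $4\pi e^{2(b-\epsilon)}r^2$. We read off the mass of $\bar g$ from \eqref{chiexp} and apply the Penrose inequality:
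$$m-\frac{C^\epsilon(0,0)\cdot Q}{L^\epsilon(0,0)}\ge\frac12e^{b-\epsilon}r .$$
Letting $\epsilon\to0$ gives $m-\Phi\cdot Q\ge\frac12e^br$. By \eqref{smarr}, this is $2\kappa r\ge e^b$. $\Box$

\section{Upper bound and proof of uniqueness}
We use the theorem of Bray and Miao \cite[Theorem 1]{BMi} for a minimal boundary. Let $g'$ be a complete asymptotically flat metric on $M$ with $R(g')\ge0$, in which $S$ is minimal and has area radius $r'$. Let $u$ be the $g'$-harmonic function with $u=0$ on $S$ and $u\to1$ at infinity. Then
\begin{equation}\label{BM}
\frac1{4\pi}\int_S\partial_{\nu'}u\,dA'\le\frac{r'}2 ,
\end{equation}
and equality holds only if $(M,g')$ is the exterior of the horizon in a spatial Schwarzschild manifold.

Our metric $g'$ comes from the following function.

\begin{prop}\label{goodT}
Under the assumptions of Theorem \ref{main1} or of Theorem \ref{main2}, there are a smooth function $T(x,v)$ and a smooth vector field $\mathfrak n$ with the properties below. They are defined near $\Psi(M\setminus S)\cup\{(0,\Phi)\}$, and they depend only on $\bar Q$.
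\begin{itemize}
\item[(1)] $T(0,\Phi)=0$. The function $T(\Psi)+U$ extends to a smooth even function on $N$ that equals $b$ on $S$.
\item[(2)] $\Hess T\le0$.
\item[(3)] At the points of $\Psi(M\setminus S)$, the form $\mathcal F=G-dT^2-2\Hess T$ is non-negative, and its kernel is spanned by $\mathfrak n$.
\item[(4)] $dT(\mathfrak n)=-1$. At $(0,\Phi)$ we have $\mathfrak n=(e_0+\sum_is_i\alpha_i,\,\bar Q)$, with $s=s(\bar Q^2)$.
\end{itemize}
\end{prop}

\noindent{\bf Proof of Proposition \ref{goodT}:} We treat the two cases separately.

\smallskip
\emph{Case 1: $(H2)$ holds.} For $\lambda\in\mathbb R$ let
$$T^\lambda=T_{e^\lambda\bar Q}+e^\lambda-\lambda-1+b ,$$
and evaluate $s,y,H,\mu,X$ at $p=q^2$, where $q_i=e^\lambda\bar Q_ie^{u_i}$. Then
$$e^{-\lambda}\partial_\lambda T^\lambda=1+\bar Q\cdot v-e^{-\lambda}(1+\sigma).$$
The $\lambda$-derivative of the right side is $e^{-\lambda}(1-\mu)$, which is positive by Proposition \ref{ode}(3). So at each point $(x,v)$ the function $\lambda\mapsto T^\lambda$ has at most one critical point. Such a point is the global minimum, and $\partial_\lambda^2T^\lambda=1-\mu$ there.

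At $(0,\Phi)$ the critical point is $\lambda=0$, by \eqref{barQ}. Hence $T^\lambda(0,\Phi)\to\infty$ as $\lambda\to\pm\infty$. Each $T^\lambda(\Psi)$ is superharmonic and tends to $+\infty$ at $S$, so $T^\lambda(\Psi)\ge T^\lambda(0,\Phi)$. The minimum over $\lambda$ is therefore attained at every point of $\Psi(M\setminus S)$. By the implicit function theorem,
$$T=\min_\lambda T^\lambda$$
is smooth near these points and near $(0,\Phi)$, and $T(0,\Phi)=0$.

The function $T^\lambda(\Psi)+U$ is smooth on $\mathbb R\times N$ and even on $N$, since it depends smoothly on $\lambda$, $V^2$, $\phi$ and $v$. On $S$ it equals $e^\lambda-\lambda-1+b$, which has a non-degenerate minimum $b$ at $\lambda=0$. This proves (1).

From now on $\lambda$ is the minimizer, so $dT$ is given by \eqref{concave}. We have
$$d(\partial_\lambda T^\lambda)=q\cdot\omega-h\cdot z=dT+X\cdot\xi .$$
The formula for the Hessian of a minimum gives
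\begin{equation}\label{HessT}
-\Hess T=\mathcal H+\frac{(dT+X\cdot\xi)^2}{1-\mu},
\end{equation}
which proves (2).

Let $\mathfrak n=(e_0+\sum_is_i\alpha_i,\,q)$. For this vector $z=y$. The bilinear form of $G$ satisfies $G(\mathfrak n,\cdot)=-dT$, and $G(\mathfrak n,\mathfrak n)=1$ by \eqref{HJ}. This gives (4), and it shows that $\mathfrak n$ lies in the kernel of $G-dT^2$. By \eqref{Hy}, $\mathfrak n$ also lies in the kernels of $\mathcal H$ and of $q\cdot\omega-h\cdot z$. So $\mathcal F$ does not change when a multiple of $\mathfrak n$ is added to its argument. The $U$-component of $\mathfrak n$ is $1+\sigma>0$. Hence for (3) it suffices to show that $\mathcal F$ is positive definite on the vectors with $\xi=(0,e)$, $e\in\mathbb R^d$.

For such vectors $z_i=a_i\cdot e$. By \eqref{calH} and \eqref{HessT},
\begin{equation}\label{Fsplit}
\mathcal F\ge|e|^2+\Big[\frac{2(dT+X'\cdot e)^2}{1-\mu}-dT^2\Big]+\sum_i\Big[2y_i\Big(\omega_i-\frac{q_iz_i}{y_i}\Big)^2-\omega_i^2\Big].
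\end{equation}
Minimizing the first bracket over the value of $dT$, and using Proposition \ref{ode}(3) and (4), we see that it is at least
$$-\frac{2(X'\cdot e)^2}{1+\mu}\ge-\frac{2\mu^2}{1+\mu}\,a^2|e|^2\ge-\frac13|e|^2 .$$
Minimizing over each $\omega_i$, we see that the sum in \eqref{Fsplit} is at least
$$-\sum_i\frac{2p_iz_i^2}{y_i(2y_i-1)} .$$
Now $(H2)$ gives $a_{ij}\ge\frac23$, so $2y_i-1\ge1+\frac43\sigma$. By Proposition \ref{ode}(1), $\sum_ip_i/y_i\le\one^TH\one=\sigma+\mu$. Since $\mu\le\min(\sigma,1)$, we obtain
$$\sum_i\frac{2p_iz_i^2}{y_i(2y_i-1)}\le\frac{2(\sigma+\mu)}{3+4\sigma}|e|^2\le\frac47|e|^2 .$$
Altogether
$$\mathcal F\ge\Big(1-\frac13-\frac47\Big)|e|^2=\frac2{21}|e|^2 .$$
If $e=0$, then \eqref{Fsplit} gives $\mathcal F\ge|\omega|^2$. This proves (3).

\smallskip
\emph{Case 2: $(H1)$ holds and $(1+a^2)|\Phi|^2\le1/25$.} Here we take $T=T_{\bar Q}+b$, and we define $\mathfrak n$ as above with $q_i=\bar Q_ie^{u_i}$. Properties (1), (2) and (4) are immediate, and again it suffices to consider $\xi=(0,e)$.

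At $p=\bar Q^2$ we have $\sigma=\bar Q\cdot\Phi\le|\bar Q||\Phi|$. So \eqref{sigma} gives
$$|\bar Q|\big(1-(1+a^2)|\Phi|^2\big)\le2|\Phi| ,$$
and hence $(1+a^2)|\bar Q|^2\le\frac15$. By \eqref{hat} and $(H1)$ each $u_i$ is subharmonic, so $u_i\le0$. Therefore $(1+a^2)|q|^2\le\frac15$ on $\Psi(M\setminus S)$.

Put $\zeta_i=\omega_i-q_iz_i/y_i$. Then $\mathcal H\ge|\zeta|^2$. Using $y_i\ge1$ and $\sigma\le\frac12|q|^2$, we find
$$|\omega|^2\le\tfrac32|\zeta|^2+3a^2|q|^2|e|^2,\qquad |dT|\le|q||\zeta|+\tfrac32a|q|^2|e| .$$
Thus
$$\mathcal F\ge\big(\tfrac12-2|q|^2\big)|\zeta|^2+\big(1-3a^2|q|^2-\tfrac92a^2|q|^4\big)|e|^2\ge\tfrac1{10}\big(|\zeta|^2+|e|^2\big),$$
which proves (3). $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{upper}:} We write $T$ for $T(\Psi)$ and set
$$g'=e^{2T}\hat g=e^{2(T+U)}g,\qquad V'=e^{-T}=Ve^{-(T+U)} .$$
By Proposition \ref{goodT}(1), $g'$ is a smooth even metric on $N$. So $S$ is minimal in $g'$, and its area radius is $r'=e^br$. By (B2), $T+U=O_2(\rho^{-1})$, so $g'$ is asymptotically flat. From \eqref{chain},
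\begin{equation}\label{Rprime}
e^{2T}R(g')=R(\hat g)-4\hat\Delta T-2|dT|_{\hat g}^2=2\operatorname{tr}_{\hat g}\Psi^*\mathcal F\ge0 ,
\end{equation}
and this is $O(\rho^{-4})$ at infinity. By Proposition \ref{goodT}(2) we also have
$$\Delta_{g'}V'=-(V')^3\hat\Delta T\ge0 .$$
Since $V'=0$ on $S$ and $V'\to1$ at infinity, the maximum principle gives $V'\le u$. On $S$ we have $\partial_{\nu'}V'\,dA'=\kappa\,dA$. Therefore \eqref{BM} yields
\begin{equation}\label{final}
\kappa r^2=\frac1{4\pi}\int_S\partial_{\nu'}V'\,dA'\le\frac1{4\pi}\int_S\partial_{\nu'}u\,dA'\le\frac12e^br .
\end{equation}
This is the inequality $2\kappa r\le e^b$.

Suppose that equality holds. Then $V'=u$ by the Hopf lemma, and $(M,g')$ is a Schwarzschild exterior of mass $c=\kappa r^2$. In particular $T=-\log u$ is a radial function without critical points, and $R(g')=0$. By \eqref{Rprime} and Proposition \ref{goodT}(3) and (4),
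\begin{equation}\label{rigid}
d\Psi=-\mathfrak n\,dT .
\end{equation}
Thus $V$, $\phi$ and $v$ are constant on the level sets of $T$, which are the round spheres of $g'$. Since $g=e^{-2(T+U)}g'$, the black hole is spherically symmetric. $\Box$

\medskip

\noindent{\bf Proof of Theorems \ref{main1} and \ref{main2}:} By Theorems \ref{lower} and \ref{upper} we have $2\kappa r=e^b$, so the black hole is spherically symmetric. It remains to show that it is determined by $m$ and $Q$.

Integrating $\Div(v_iJ_i)=V|E_i|^2$ shows that $\Phi_iQ_i>0$ unless $v_i\equiv0$. So $Q$ determines which fields were discarded in section two and which signs were changed.

By \eqref{rigid}, $\Psi$ is the solution of $d\Psi/dT=-\mathfrak n(\Psi)$ with $\Psi=(0,\Phi)$ at $T=0$. Both $\mathfrak n$ and $\Phi$ depend only on $\bar Q$, and the pair $(g',T)$ depends only on $c$. So the black hole is determined by $(c,\bar Q)$.

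Because $V'=u$, the field $V\nabla T$ is divergence-free. Its flux through $S$ is $-4\pi c$. Evaluating \eqref{rigid} at infinity with the help of Proposition \ref{goodT}(4), we obtain
$$Q=c\,\bar Q,\qquad m=c\,\big(1+\sigma(Q^2/c^2)\big).$$
For fixed $Q$, the derivative of the last expression with respect to $c$ is $1+\sigma-\one^TH\one=1-\mu$. This is positive by Proposition \ref{ode}(3). Hence $(m,Q)$ determines $c$, and then $\bar Q$. $\Box$

\begin{thebibliography}{99}

\bibitem{AM} V. Agostiniani, L. Mazzieri, On the geometry of the level sets of bounded static potentials, Comm. Math. Phys. 355 (2017), 261--301.

\bibitem{ADOT} L. Andrianopoli, R. D'Auria, E. Orazi, M. Trigiante, First order description of $D=4$ static black holes and the Hamilton--Jacobi equation, Nuclear Phys. B 833 (2010), 1--16.

\bibitem{Br} H. L. Bray, Proof of the Riemannian Penrose inequality using the positive mass theorem, J. Differential Geom. 59 (2001), 177--267.

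\bibitem{BMi} H. L. Bray, P. Miao, On the capacity of surfaces in manifolds with nonnegative scalar curvature, Invent. Math. 172 (2008), 459--475.

\bibitem{BMG} P. Breitenlohner, D. Maison, G. Gibbons, 4-dimensional black holes from Kaluza--Klein theories, Comm. Math. Phys. 120 (1988), 295--333.

\bibitem{Bre} S. Brendle, Constant mean curvature surfaces in warped product manifolds, Publ. Math. Inst. Hautes \'Etudes Sci. 117 (2013), 247--269.

\bibitem{BMa} G. L. Bunting, A. K. M. Masood-ul-Alam, Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time, Gen. Relativity Gravitation 19 (1987), 147--154.

\bibitem{CCH} P. T. Chru\'sciel, J. L. Costa, M. Heusler, Stationary black holes: uniqueness and beyond, Living Rev. Relativ. 15 (2012), 7.

\bibitem{CCPS} S. Cremonini, M. Cveti\v c, C. N. Pope, A. Saha, Mass and force relations for extremal E2MD black holes, arXiv:2608.05280.

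\bibitem{GIS} G. W. Gibbons, D. Ida, T. Shiromizu, Uniqueness of (dilatonic) charged black holes and black $p$-branes in higher dimensions, Phys. Rev. D 66 (2002), 044010.

\bibitem{HKWX} Q. Han, M. Khuri, G. Weinstein, J. Xiong, Electrovacuum black hole uniqueness, arXiv:2609.11140.

\bibitem{HLLZ} Y. Huang, J. Li, J. Li, X.-P. Zhu, Nonexistence of smooth stationary vacuum multi-black-hole configurations, arXiv:2612.44998.

\bibitem{HI} G. Huisken, T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality, J. Differential Geom. 59 (2001), 353--437.

\bibitem{Is1} W. Israel, Event horizons in static vacuum space-times, Phys. Rev. 164 (1967), 1776--1779.

\bibitem{Is2} W. Israel, Event horizons in static electrovac space-times, Comm. Math. Phys. 8 (1968), 245--260.

\bibitem{Ja} P. S. Jang, Note on cosmic censorship, Phys. Rev. D 20 (1979), 834--838.

\bibitem{KWY} M. Khuri, G. Weinstein, S. Yamada, Proof of the Riemannian Penrose inequality with charge for multiple black holes, J. Differential Geom. 106 (2017), 451--498.

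\bibitem{LWZ} H. L\"u, Z.-L. Wang, Q.-Q. Zhao, Black holes that repel, arXiv:1901.02894.

\bibitem{LWWZ} H. L\"u, P.-Y. Wu, Z.-H. Wu, W. Zhao, Exact Toda black holes of rank-2 Lie groups, arXiv:2604.14288.

\bibitem{MS} M. Mars, W. Simon, On uniqueness of static Einstein--Maxwell--dilaton black holes, Adv. Theor. Math. Phys. 6 (2002), 279--305.

\bibitem{Ma} A. K. M. Masood-ul-Alam, Uniqueness of a static charged dilaton black hole, Classical Quantum Gravity 10 (1993), 2649--2656.

\bibitem{Ru} P. Ruback, A new uniqueness theorem for charged black holes, Classical Quantum Gravity 5 (1988), L155--L159.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem{Zh} Y. Zhou, Attraction and repulsion along extremal Einstein--two-Maxwell--dilaton branches, arXiv:2609.14603.

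\end{thebibliography}
\end{document}
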